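\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cs}{\mathrm{cs}}
\newcommand{\w}{\omega}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\Ra}{\Rightarrow}

\title{Rectifiable $s_\IR$-spaces of countable $\cs^*$-character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Tychonoff rectifiable space of countable $\cs^*$-character on which every sequentially continuous real function is continuous. We show that $X$ is either metrizable or homeomorphic to the product of a clopen rectifiable submetrizable $k_\w$-subspace and a discrete space. This weakens the hypothesis and strengthens the conclusion of a theorem of Banakh and Repov\v s, solves their product problem, and unifies their theorem with a later theorem of Banakh on $k_\IR$-spaces. The same conclusion holds for normal rectifiable Ascoli $\aleph$-spaces. The non-metrizable punctiform spaces in these classes are classified, and each of them is homeomorphic to an abelian topological group.
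\end{abstract}
\maketitle

\section{Introduction and Main Results}

This paper sharpens the structure theorem of Banakh and Repov\v s \cite{BR}. By that theorem, a non-metrizable sequential rectifiable space of countable $\cs^*$-character has a clopen rectifiable submetrizable $k_\w$-subspace $H$ and is a topological sum of copies of clopen subsets of $H$. For topological groups, where the summands can be taken to be cosets, the result is due to Banakh and Zdomskyy \cite{BZ}. We show that the sum can always be turned into a product, and that sequentiality need only be tested on real functions.

All spaces are regular and $T_1$, unless stated otherwise. A space $X$ is {\em rectifiable} if, for some $e\in X$, there is a self-homeomorphism of $X\times X$ that preserves the first coordinate and takes each $(x,e)$ to $(x,x)$. Topological groups are the basic examples. A {\em $\cs^*$-network} at $x\in X$ is a family $\N$ of sets containing $x$ such that, whenever $x_n\to x$ and $V$ is a neighborhood of $x$, some $N\in\N$ lies in $V$ and contains $x_n$ for infinitely many $n$. If every point has a countable $\cs^*$-network, then $X$ has {\em countable $\cs^*$-character}. A space $X$ is
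\begin{itemize}
\item {\em sequential} if its sequentially closed subsets are closed;
\item an {\em $s_\IR$-space} if every sequentially continuous function $X\to\IR$ is continuous;
\item a {\em $k_\IR$-space} if every function $X\to\IR$ with continuous restrictions to compact sets is continuous;
\item a {\em $k_\w$-space} (an {\em $sk_\w$-space}) if it has the weak topology determined by a countable cover by compact (compact metrizable) sets;
\item {\em cosmic} if it has a countable network;
\item an {\em $\aleph$-space} (an {\em $\aleph_0$-space}) if it has a $\sigma$-locally finite (countable) $k$-network.
\end{itemize}
Here $\PP$ is a {\em $k$-network} if each compact subset of an open set $U$ is covered by finitely many members of $\PP$ lying in $U$. The $sk_\w$-spaces are exactly the submetrizable $k_\w$-spaces. Sequential spaces are $s_\IR$-spaces, and $s_\IR$-spaces are $k_\IR$-spaces. Neither implication can be reversed; see \cite{GR} for these classes.

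Banakh \cite[Chapter 1]{Fans} obtained a companion to the theorem of \cite{BR}: a Tychonoff rectifiable $k_\IR$-space which is an $\aleph$-space is metrizable or a topological sum of $sk_\w$-spaces. This assumes less than sequentiality, but more than countable $\cs^*$-character. He asked whether the two results can be unified, at least for topological groups. Our main theorem contains both.

\begin{theorem}\label{main}
For a rectifiable space $X$ of countable $\cs^*$-character the following conditions are equivalent:
\begin{enumerate}
\item $X$ is sequential;
\item $X$ is a Tychonoff $s_\IR$-space;
\item $X$ is a Tychonoff $k_\IR$-space whose compact subsets are sequentially compact;
\item $X$ is metrizable or homeomorphic to $H\times D$, where $H$ is a clopen rectifiable $sk_\w$-subspace of $X$ and $D$ is discrete.
\end{enumerate}
If they hold and $X$ is neither metrizable nor separable, then $X$ is homeomorphic to $U\times D$ for every non-empty separable clopen set $U\subset X$, where $D$ is discrete and $|D|$ is the density $d(X)$.
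\end{theorem}

The implication $(1)\Ra(4)$ answers Problem~1.3 of \cite{BR}, which was settled there for locally connected spaces. The implications $(2)\Ra(1)$ and $(3)\Ra(1)$ appear to be new even for topological groups. The problem formally stated in \cite{Fans} concerns $k_\IR$-spaces, with no condition on compact sets. Theorem~\ref{main} shows exactly when it has a positive answer for Tychonoff spaces.

\begin{corollary}
A Tychonoff rectifiable $k_\IR$-space of countable $\cs^*$-character is metrizable or a topological sum of $sk_\w$-spaces if and only if its compact subsets are sequentially compact. In particular, this is so if its points are $G_\delta$-sets.
\end{corollary}

\begin{remark}
The condition on compact sets is not automatic (cf.\ \cite[Example 4.2]{LRZ}). The free abelian topological group $A(\beta\w)$ is a non-discrete $k_\w$-space. A null sequence in it is a weak$^*$ null sequence of finitely supported integer-valued measures on $\beta\w$. By the theorems of Grothendieck and Schur it is norm null, hence eventually zero. So $A(\beta\w)$ has countable $\cs^*$-character and is not sequential.

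The bound on the $\cs^*$-character is sharp as well. The $\Sigma$-product in $\IZ_2^{\w_1}$ is a sequential group of character $\w_1$ which is not paracompact.
\end{remark}

For normal $\aleph$-spaces we can go below the $k_\IR$-property. A Tychonoff space $X$ is {\em Ascoli} \cite{BG} if every set of continuous real functions on $X$ that is compact in the compact-open topology is equicontinuous. By a theorem of Noble, Tychonoff $k_\IR$-spaces are Ascoli (see \cite{GR}).

\begin{theorem}\label{t:ascoli}
A normal rectifiable $\aleph$-space is Ascoli if and only if it satisfies condition \textup{(4)} of Theorem~\ref{main}. In particular, a rectifiable $\aleph_0$-space is Ascoli if and only if it is metrizable or an $sk_\w$-space.
\end{theorem}

Problem~1.5 of \cite{BR} asks whether a non-metrizable rectifiable $sk_\w$-space is homeomorphic to each of its non-empty clopen subspaces. In general it is not: if $\IR^\infty$ is the direct limit of the spaces $\IR^n$, then the disconnected group $\IR^\infty\times\IZ_2$ has a connected clopen subspace. The answer becomes positive for {\em punctiform} spaces, that is, spaces whose compact connected subsets have at most one point. Let $r(X)$ be the supremum of the ordinals $\alpha<\w_1$ for which the ordinal segment $[1,\w^\alpha]$ embeds in $X$.

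\begin{theorem}\label{t:class}
Let $X$ and $Y$ be non-metrizable punctiform rectifiable spaces of countable $\cs^*$-character satisfying the conditions of Theorem~\ref{main}.
\begin{enumerate}
\item $X$ and $Y$ are homeomorphic if and only if $d(X)=d(Y)$ and $r(X)=r(Y)$.
\item If $X$ is separable, then it is homeomorphic to each of its non-empty open subspaces.
\item $X$ is homeomorphic to an abelian topological group.
\end{enumerate}
\end{theorem}

For sequential topological groups, part (1) is due to Zelenyuk \cite{Ze} and Banakh \cite{Ban01}, in combination with \cite{BZ}. We have not been able to decide the following common extension of Theorems~\ref{main} and~\ref{t:ascoli}.

\begin{problem}
Can ``$k_\IR$-space'' be replaced by ``Ascoli space'' in Theorem~\ref{main}(3)?
\end{problem}

The paper is organized as follows. Section~\ref{s:tools} collects the tools, and Section~\ref{s:sums} proves a product theorem which uses only homogeneity. Section~\ref{s:key} contains Key Lemma~\ref{l:key}. It replaces the sequence trees of \cite{BZ,BR} by a construction of open sets that needs no sequentiality. In Sections~\ref{s:metr} and~\ref{s:fans} we apply it to obtain metrizability criteria and a dichotomy. Theorems~\ref{main}, \ref{t:ascoli} and~\ref{t:class} are proved in Sections~\ref{s:struct}, \ref{s:ascoli} and~\ref{s:class}.

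\section{Some topological and algebraic tools}\label{s:tools}

We write $\sigma X$ for the set $X$ with the topology consisting of all sequentially open sets. This space is Hausdorff but need not be regular. It has the same convergent sequences as $X$, and its continuous real functions are the sequentially continuous functions on $X$. Two consequences for an $s_\IR$-space $X$ will be used. First, every clopen subset of $\sigma X$ is clopen in $X$ and is itself an $s_\IR$-space. Second, if $\sigma X$ is Tychonoff, then $\sigma X=X$.

A {\em sequential barrier} at $x$ is a set in which every sequence converging to $x$ eventually lies. An {\em $sb$-network} at $x$ is a family of sequential barriers at $x$ which has a member inside each neighborhood of $x$.

Call a countable $\cs^*$-network at $x$ {\em standard} if it consists of closed sets and is stable under finite unions and intersections. By regularity, a point with a countable $\cs^*$-network has a standard one. The next lemma is essentially in \cite{BZ,BR}.

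\begin{lemma}\label{l:net}
Let $\N$ be a standard $\cs^*$-network at $x$.
\begin{enumerate}
\item Every neighborhood $V$ of $x$ contains an increasing sequence of sets $M_k\in\N$ such that each sequence converging to $x$ lies eventually in some $M_k$.
\item If $x_n\to x$, then there is a decreasing sequence of sets $N_k\in\N$, each containing almost all $x_n$, such that every neighborhood of $x$ contains some $N_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Enumerate the members of $\N$ lying in $V$, and let $M_k$ be the union of the first $k+1$ of them. If a sequence converging to $x$ has infinitely many terms outside each $M_k$, it has a subsequence whose $k$-th term is outside $M_k$. No member of $\N$ lying in $V$ contains infinitely many terms of this subsequence, which is impossible.

(2) Enumerate the members of $\N$ containing almost all $x_n$, and let $N_k$ be the intersection of the first $k+1$ of them. By (1), every neighborhood of $x$ contains one of these members.
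\end{proof}

\begin{definition}
A sequence $(A_t)_{t\in\w}$ of subsets of $X$ is {\em $\cs$-finite} if there is no convergent sequence of points $a_i\in A_{t_i}$ with $t_0<t_1<\cdots$. A {\em strong $\cs$-fan} is a sequence of points $(z_t)_{t\in\w}$ which has a cluster point and admits a $\cs$-finite sequence of open neighborhoods $O_t\ni z_t$. A set $A\subset X$ is {\em $\cs$-bounded} if no sequence of open subsets of $X$, all meeting $A$, is $\cs$-finite.
\end{definition}

Strong $\cs$-fans are a sequential version of the strong $\mathsf{Fin}^\w$-fans of \cite{Fans}. A sequentially compact set meets only finitely many terms of a $\cs$-finite sequence. In particular, it is $\cs$-bounded.

\begin{lemma}\label{l:nofan}
Sequential spaces and Tychonoff $s_\IR$-spaces contain no strong $\cs$-fans.
\end{lemma}

\begin{proof}
Let $(z_t)$ be a strong $\cs$-fan with neighborhoods $O_t$ and cluster point $z$. A convergent sequence in $Z=\{z_t:t\in\w\}\setminus\{z\}$ takes only finitely many values, so $Z$ is sequentially closed. Since $z_t=z$ for only finitely many $t$, we have $z\in\overline Z\setminus Z$. So the space is not sequential.

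If the space is Tychonoff, choose continuous functions $f_t\ge0$ vanishing outside $O_t$ with $f_t(z_t)=t$. On a convergent sequence together with its limit, almost all $f_t$ vanish. So $\sum_tf_t$ is well defined and sequentially continuous. It is unbounded on every neighborhood of $z$, and hence discontinuous.
\end{proof}

Following \cite{BR}, a {\em topological lop} is a space $X$ with a multiplication that has a two-sided unit $e$ and makes $(x,y)\mapsto(x,xy)$ a homeomorphism of $X\times X$. The inverse homeomorphism is written $(x,y)\mapsto(x,x^{-1}y)$. Thus $xy$ and $x^{-1}y$ are continuous binary operations, and
$$x(x^{-1}y)=y=x^{-1}(xy),\qquad x^{-1}x=e,\qquad e^{-1}y=y.$$
The left shifts $y\mapsto xy$ are homeomorphisms, so $X$ is homogeneous. A {\em sublop} is a non-empty subset closed under both operations. We need the following known results.

\begin{theorem}\label{t:known}
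\begin{enumerate}
\item \textup{\cite[Theorem 3.2]{BR}} The rectifiable spaces are exactly the underlying spaces of topological lops.
\item \textup{\cite[Theorem 3.4]{BR}} A topological lop with an open cosmic sublop $H$ has a partition into open sets, each contained in a set $xH$.
\item \textup{\cite{Gul}} A first countable rectifiable $T_0$-space, not assumed regular, is metrizable.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l:bounded}
If $A$ and $B$ are $\cs$-bounded subsets of a topological lop, then so are $A\cup B$, $AB$ and $A^{-1}B$.
\end{lemma}

\begin{proof}
The assertion about $A\cup B$ holds because subsequences of $\cs$-finite sequences are $\cs$-finite. Let the open sets $O_t$ meet $AB$. Choose open sets $P_t$ meeting $A$ and $Q_t$ meeting $B$ with $P_tQ_t\subset O_t$. Passing to a subsequence twice, we find $t_0<t_1<\cdots$ and convergent sequences $p_i\in P_{t_i}$ and $q_i\in Q_{t_i}$. Then the points $p_iq_i\in O_{t_i}$ converge. The proof for $A^{-1}B$ is the same.
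\end{proof}

We also use some basic facts on $k_\w$-spaces (see \cite{FT}). Hausdorff $k_\w$-spaces are normal, and metrizable ones are locally compact. Every compact subset of a $k_\w$-space is covered by finitely many members of the defining cover. The class of $sk_\w$-spaces is stable under countable sums and under passing to open or closed subspaces.

\section{Homogeneous sums of cosmic spaces}\label{s:sums}

The sets $xH$ in Theorem~\ref{t:known}(2) may overlap, so the coset argument for groups is not available. We use a counting argument instead, followed by Pe\l czy\'nski's decomposition trick. In this section cardinals carry the discrete topology.

\begin{theorem}\label{t:sum}
Let a homogeneous space $X$ be the topological sum of non-empty cosmic spaces $X_\alpha$, $\alpha<\kappa$, where $\kappa$ is uncountable. Then $X\cong U\times\kappa$ for every non-empty clopen cosmic subspace $U\subset X$.
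\end{theorem}

\begin{proof}
Write $A\preceq B$ if $A$ is homeomorphic to a clopen subspace of $B$, and put $X_I=\bigcup_{\alpha\in I}X_\alpha$ for $I\subset\kappa$. If a clopen set $A\subset X$ is covered by clopen sets $B_n$, $n\in\w$, then the partition of $A$ into the sets $A\cap B_n\setminus\bigcup_{m<n}B_m$ shows that $A\preceq\bigoplus_nB_n$. Each $X_\alpha$ is Lindel\"of, so it is covered by countably many images of $U$ under homeomorphisms of $X$. Hence $X_\alpha\preceq U\times\w$.

\begin{claim}
Every uncountable $I\subset\kappa$ has a countable subset $J$ with $U\preceq X_J$.
\end{claim}

\begin{proof}
Fix a countable network $\PP$ of $U$. For $P\in\PP$ let $I_P$ be the set of all $\alpha\in I$ such that $P\subset h(X_\alpha)$ for some homeomorphism $h$ of $X$. By homogeneity, $I=\bigcup\{I_P:u\in P\in\PP\}$ for each $u\in U$. So the sets $P$ with infinite $I_P$ cover $U$. Enumerate them as $(P_n)_{n\in\w}$, allowing repetitions. Choose pairwise distinct $\alpha_n\in I_{P_n}$ and homeomorphisms $h_n$ with $P_n\subset h_n(X_{\alpha_n})$. The clopen sets $h_n(X_{\alpha_n})$ cover $U$, so $J=\{\alpha_n:n\in\w\}$ works.
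\end{proof}

Let $|I|=\w_1$ and $E=U\times\w_1$. Applying the claim recursively, we obtain $\w_1$ pairwise disjoint countable sets $J\subset I$ with $U\preceq X_J$. Thus $E\preceq X_I\preceq E$, say $E\cong X_I\oplus A$ and $X_I\cong E\oplus B$. Since $E\cong E\times\w\cong E\oplus E$, we get
$$E\cong(X_I\oplus A)\times\w\cong X_I\oplus E\cong B\oplus E\oplus E\cong B\oplus E\cong X_I.$$
It remains to partition $\kappa$ into $\kappa$ sets of cardinality $\w_1$.
\end{proof}

\section{The Key Lemma}\label{s:key}

The following lemma turns the absence of sequences converging to $e$ into the absence of sequences converging anywhere. At the same time it enlarges points to open sets.

\begin{keylemma}\label{l:key}
Let $(M_k)_{k\in\w}$ be an increasing sequence of closed subsets of a topological lop $X$ such that each sequence converging to $e$ lies eventually in some $M_k$. Let $A_k\subset X\setminus M_k$ be sets with $e\in\overline{A_k}$. For each $t\in\w$ fix a number $k(t)\in\w$ and an open neighborhood $G_t$ of $e$.

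Then there are points $y_t\in A_{k(t)}$ and open sets $U_t$ with $y_t\in U_t\subset G_t$ such that no sequence of points $u_i\in U_{t_i}$ with $t_0<t_1<\cdots$ and $k(t_i)\to\infty$ converges in $X$.
\end{keylemma}

\begin{proof}
We construct $y_t$ and $U_t$ together with a decreasing sequence of open neighborhoods $W_t$ of $e$, starting from $W_{-1}=X$. Given $W_{t-1}$, pick $y_t\in A_{k(t)}\cap W_{t-1}\cap G_t$. The point $e^{-1}y_t=y_t$ is outside the closed set $M_{k(t)}$. By continuity of division there are open sets $W_t$ and $U_t$ such that
$$e\in W_t\subset W_{t-1},\qquad y_t\in U_t\subset W_{t-1}\cap G_t,\qquad (W_t^{-1}U_t)\cap M_{k(t)}=\emptyset.$$

Suppose that a sequence $(u_i)$ as in the statement converges to $u$. Then $u_{i+1}^{-1}u_i\to u^{-1}u=e$, so these points lie eventually in some $M_k$. On the other hand, $u_{i+1}\in U_{t_{i+1}}\subset W_{t_i}$, and therefore $u_{i+1}^{-1}u_i\notin M_{k(t_i)}$ for all $i$. This contradicts $k(t_i)\to\infty$.
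\end{proof}

\section{Metrizability criteria}\label{s:metr}

The results of this section assume no form of sequentiality.

\begin{proposition}\label{p:first}
In a topological lop $X$ of countable $\cs^*$-character, every $\cs$-bounded set $A\ni e$ is first countable at $e$.
\end{proposition}

\begin{proof}
Fix a standard $\cs^*$-network $\N$ at $e$. Given a neighborhood $V$ of $e$, take the sets $M_k\subset V$ from Lemma~\ref{l:net}(1). Suppose that $e\in\overline{A\setminus M_k}$ for all $k$. Then Key Lemma~\ref{l:key}, with $A_k=A\setminus M_k$, $k(t)=t$ and $G_t=X$, gives a $\cs$-finite sequence of open sets meeting $A$. This is impossible, so some $A\cap M_k$ is a neighborhood of $e$ in $A$. Hence the countable family $\{A\cap N:N\in\N\}$ contains a neighborhood base of $A$ at $e$.
\end{proof}

The next corollary was proved in \cite[Section 6]{BR} when the ambient space is sequential, and when the subspace is compact and sequential. The passage through the diagonal is taken from there.

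\begin{corollary}\label{c:compact}
Every sequentially compact subspace $F$ of a rectifiable space of countable $\cs^*$-character is compact and metrizable.
\end{corollary}

\begin{proof}
We may assume that $F$ is a non-empty subset of a topological lop. By Lemma~\ref{l:bounded} and Proposition~\ref{p:first}, $\{e\}$ is a $G_\delta$-set in $F^{-1}F$. Its preimage under the division map $F\times F\to F^{-1}F$ is the diagonal. A countably compact space with a $G_\delta$-diagonal is compact and metrizable by Chaber's theorem \cite[2.14]{Gru}.
\end{proof}

The following is a variant of Nyikos's theorem on weakly first countable groups \cite{Ny} and of \cite[Lemma 5.1(2)]{BR}.

\begin{proposition}\label{p:sb}
If a topological lop $X$ has a countable $sb$-network at $e$, then $\sigma X$ is a metrizable topological lop.
\end{proposition}

\begin{proof}
Taking finite intersections, we get a decreasing $sb$-network $(B_n)_{n\in\w}$ at $e$. Any sequence of points $b_n\in B_n$ converges to $e$. Suppose that $x_n\to x$ and that $x_{n,m}\to x_n$ as $m\to\infty$. For each $n$ choose $m(n)$ with $b_n=x_n^{-1}x_{n,m(n)}\in B_n$. Then $x_{n,m(n)}=x_nb_n\to x$. So the set of limits of sequences from any set $A$ is sequentially closed, and hence is the closure of $A$ in $\sigma X$.

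It follows that the sequential barriers $xB_n$ are neighborhoods of $x$ in $\sigma X$. They form a base at $x$, since any sequence of points $xb_n\in xB_n$ converges to $x$. Thus $\sigma X\times\sigma X$ is first countable, and the sequentially continuous operations of $\sigma X$ are continuous. Now apply Theorem~\ref{t:known}(3).
\end{proof}

\section{Strong fans in topological lops}\label{s:fans}

The idea of multiplying a metric fan by a Fr\'echet-Urysohn fan goes back to Banakh \cite{Ban98} and is used in \cite{BZ,BR,Fans}. The Key Lemma lets us apply it without first finding closed copies of these fans.

\begin{theorem}\label{t:dich}
Let $X$ be a topological lop with no strong $\cs$-fan, and let $\N$ be a standard $\cs^*$-network at $e$. Then at least one of the following holds:
\begin{itemize}
\item[(a)] $X$ has a countable $sb$-network at $e$;
\item[(b)] each sequence converging to $e$ lies eventually in a $\cs$-bounded member of $\N$.
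\end{itemize}
\end{theorem}

\begin{proof}
Assume that both fail. Since (a) fails, some neighborhood $V$ of $e$ contains no member of $\N$ that is a sequential barrier at $e$. Take the sets $M_k\subset V$ from Lemma~\ref{l:net}(1). For each $k$ there is a sequence $(a_{k,j})_{j\in\w}$ in $X\setminus M_k$ converging to $e$. Its terms differ from $e$, because $e\in M_k$. Put $A_k=\{a_{k,j}:j\in\w\}$.

Apply Lemma~\ref{l:net}(2) to a sequence witnessing the failure of (b). We get a decreasing sequence of sets $N_k$, none of them $\cs$-bounded, such that each neighborhood of $e$ contains some $N_k$. Partition $\w$ into infinite sets $\Omega_k$, $k\in\w$, and put $k(t)=k$ for $t\in\Omega_k$. For each $k$ choose a $\cs$-finite sequence of open sets $(P_t)_{t\in\Omega_k}$ and points $x_t\in P_t\cap N_k$.

Key Lemma~\ref{l:key}, applied to the neighborhoods
$$G_t=(x_t^{-1}P_t)\setminus\{a_{k(t),j}:j\le t\},$$
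gives points $y_t$ and open sets $U_t$. By the choice of $G_t$, the sequence $(y_t)_{t\in\Omega_k}$ converges to $e$ for every $k$. Put $z_t=x_ty_t$ and $O_t=x_tU_t$. Then $O_t$ is open and $z_t\in O_t\subset P_t$.

The unit is a cluster point of $(z_t)$. Indeed, given a neighborhood $W$ of $e$, choose a neighborhood $W'$ of $e$ with $W'W'\subset W$ and a number $k$ with $N_k\subset W'$. Then $z_t\in W$ for almost all $t\in\Omega_k$.

The sequence $(O_t)$ is $\cs$-finite. Indeed, suppose that points $v_i\in O_{t_i}$ with $t_0<t_1<\cdots$ converge to $v$. Since $O_t\subset P_t$, each $\Omega_k$ contains only finitely many $t_i$. So $k(t_i)\to\infty$, and hence $x_{t_i}\to e$. The points $x_{t_i}^{-1}v_i\in U_{t_i}$ then converge to $e^{-1}v=v$, contrary to the Key Lemma.

Thus $(z_t)$ is a strong $\cs$-fan, a contradiction.
\end{proof}

\section{The structure of topological lops that are $s_\IR$-spaces}\label{s:struct}

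We now prove the algebraic form of Theorem~\ref{main}. The sublop is generated by a network, as in \cite[Section 7]{BR}. Here, however, we must first prove that it is clopen, and only then that its generating sets are compact.

\begin{theorem}\label{t:lop}
Let $X$ be a non-metrizable topological lop of countable $\cs^*$-character. If $X$ is an $s_\IR$-space with no strong $\cs$-fan, then $X$ has a clopen sublop which is an $sk_\w$-space.
\end{theorem}

\begin{proof}
Fix a standard $\cs^*$-network $\N$ at $e$. Alternative (a) of Theorem~\ref{t:dich} would make $\sigma X$ metrizable by Proposition~\ref{p:sb}, and then $X=\sigma X$. So (b) holds.

Let $\K$ be the smallest family that contains the $\cs$-bounded members of $\N$ and is stable under the operations $A\cup B$, $AB$ and $A^{-1}B$. It is countable. Its members contain $e$ and are $\cs$-bounded by Lemma~\ref{l:bounded}. The set $H=\bigcup\K$ is a sublop.

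\begin{claim}\label{cl:open}
The set $H$ is clopen, and each convergent sequence in $H$ lies, together with its limit, in a member of $\K$.
\end{claim}

\begin{proof}
Let a sequence $(x_n)$ in $X$ converge to $h\in K\in\K$. By (b), the sequence $(h^{-1}x_n)$ lies eventually in some $N\in\K$. So $(x_n)$ lies eventually in $KN\in\K$. In particular, $H$ is sequentially open.

If points $h_n\in H$ converge to $x\in X$, then $h_n^{-1}x\to e$. So $h_n^{-1}x\in H$ for some $n$, and $x=h_n(h_n^{-1}x)\in H$. Thus $H$ is clopen in $\sigma X$, and hence in $X$. The last assertion follows from the first paragraph, since $\K$ is stable under finite unions.
\end{proof}

\begin{claim}
Every member of $\K$ is compact and metrizable.
\end{claim}

\begin{proof}
The three operations preserve the class of compact metrizable subsets of $X$. By Corollary~\ref{c:compact}, it therefore suffices to show that each $\cs$-bounded $N\in\N$ is sequentially compact.

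By Proposition~\ref{p:first} and the countability of $\K$, there is a decreasing sequence $(V_n)$ of open neighborhoods of $e$ whose traces on each $K\in\K$ form a base of $K$ at $e$. Given points $a_n\in N$, consider the open sets
$$O_n=\{x\in H:x^{-1}a_n\in V_n\}\ni a_n.$$
Since $N$ is $\cs$-bounded, some points $u_i\in O_{n_i}$ with $n_0<n_1<\cdots$ converge to a point $u$. By Claim~\ref{cl:open} they lie in a single set $K\in\K$. The points $w_i=u_i^{-1}a_{n_i}$ belong to $V_{n_i}$ and to $K^{-1}N\in\K$, so they converge to $e$. Therefore $a_{n_i}=u_iw_i\to u$, and $u\in N$ because $N$ is closed.
\end{proof}

By the two claims, a subset of $H$ is sequentially closed if and only if its trace on each $K\in\K$ is closed. Also, $\sigma H$ induces the original topology on each metrizable set $K\in\K$. So $\sigma H$ is a Hausdorff $sk_\w$-space, and in particular it is Tychonoff. Since $H$ is an $s_\IR$-space, $H=\sigma H$.
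\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A space satisfying (4) is Tychonoff and sequential, and its compact subsets are metrizable. So (4) implies (1) and (3). Under (3), compact subsets of $X$ are metrizable by Corollary~\ref{c:compact}. Sequentially continuous functions are then continuous on compact sets, which gives (2).

Assume (1) or (2), and let $X$ be non-metrizable. Regard $X$ as a topological lop. By Lemma~\ref{l:nofan} and Theorem~\ref{t:lop}, it has a clopen $sk_\w$-sublop $H$. By Theorem~\ref{t:known}(2), $X$ is the topological sum of some number $\kappa$ of non-empty $sk_\w$-spaces. If $\kappa\le\w$, then $X$ itself is an $sk_\w$-space, and (4) holds with $X$ in place of $H$ and $|D|=1$. If $\kappa>\w$, then $\kappa=d(X)$, and Theorem~\ref{t:sum} gives $X\cong H\times\kappa$. It also gives the final assertion, because a separable clopen set meets only countably many summands and so is cosmic.
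\end{proof}

\section{Rectifiable Ascoli $\aleph$-spaces}\label{s:ascoli}

In this section $X$ is a normal Ascoli $\aleph$-space. Fix a $k$-network $\PP=\bigcup_n\PP_n$ of closed sets, where the families $\PP_n$ are increasing, locally finite and stable under finite intersections. The finite unions of members of $\PP$ containing a point $x$ form a standard $\cs^*$-network $\N_x$ at $x$. Compact subsets of $X$ have countable networks and so are metrizable. We use the Ascoli property only in the following form.
\begin{itemize}
\item[$(*)$] If the functions $g_n:X\to\IR$ are continuous, and on each compact set almost all of them vanish, then $\{g_n:n\in\w\}$ is equicontinuous.
\end{itemize}

\begin{lemma}\label{l:aleph}
\begin{enumerate}
\item For every $\cs$-finite sequence $(F_t)$ of subsets of $X$ there is a $\cs$-finite sequence of open sets $O_t\supset F_t$.
\item Every $\cs$-finite sequence of closed subsets of $X$ is locally finite. In particular, $X$ has no strong $\cs$-fan.
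\item Every closed discrete subset $Q$ of $\sigma X$ is closed in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $O_t=X\setminus\bigcup\{P\in\PP_t:P\cap F_t=\emptyset\}$. Suppose that points $u_i\in O_{t_i}$ with $t_0<t_1<\cdots$ converge to $u$, and take the sets $N_k\in\N_u$ from Lemma~\ref{l:net}(2). For fixed $k$ and all large $i$ there is $P\in\PP_{t_i}$ with $u_i\in P\subset N_k$. Since $u_i\in O_{t_i}$, this $P$ meets $F_{t_i}$. So we can choose $i_0<i_1<\cdots$ and points $a_k\in N_k\cap F_{t_{i_k}}$. They converge to $u$, a contradiction.

(2) Take $O_t\supset F_t$ as in (1), and continuous functions $g_t$ equal to $1$ on $F_t$ and to $0$ outside $O_t$. They are equicontinuous by $(*)$. At any given point almost all $g_t$ vanish, so that point has a neighborhood missing almost all $F_t$.

(3) For each $q\in Q$ there is $P\in\PP$ with $P\cap Q=\{q\}$. Otherwise a decreasing network at $q$ made of members of $\PP$ would give a sequence in $Q\setminus\{q\}$ converging to $q$. Let $F_n$ consist of those $q$ for which $n$ is the least index such that $\PP_n$ contains such a $P$. Each $F_n$ is closed, because $\PP_n$ is locally finite. The sets $F_n$ partition $Q$, which contains no injective convergent sequence, so $(F_n)$ is $\cs$-finite. By (2), $Q$ is closed.
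\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ascoli}]
Spaces satisfying (4) are Tychonoff $k_\IR$-spaces, hence Ascoli. Conversely, let the space $X$ above be a topological lop. By Theorem~\ref{main} it suffices to prove that $X$ is an $s_\IR$-space.

{\em Case 1: $X$ has a countable $sb$-network $(B_n)_{n\in\w}$ at $e$.} By Proposition~\ref{p:sb}, $\sigma X$ is a metrizable topological lop, and each $B_n$ is a neighborhood of $e$ in it. We show that $X$ is sequential. If not, by homogeneity there is a sequentially closed set $A$ with $e\in\overline A\setminus A$.

Choose decreasing closed neighborhoods $V_n$ of $e$ in $X$ such that $V_n$ misses $\bigcup\{P\in\PP_n:e\notin P\}$. Then $\bigcap_nV_n=\{e\}$. So the sets $Z_n=A\cap V_n$ form a locally finite sequence of closed subsets of $\sigma X$.

Fix $n$. For $q\in Z_n$ let $O(q)$ be the interior in $\sigma X$ of $\{x:x^{-1}q\in B_n\}$; it contains $q$. There is a set $Q_n\subset Z_n$, closed and discrete in $\sigma X$, with $Z_n\subset\bigcup_{q\in Q_n}O(q)$. This is the well-known $D$-property of metric spaces, whose proof we recall. Fix a metric on $\sigma X$. Recursively, let $E_j$ be a maximal $2^{-j}$-separated set of points $q\in Z_n$ such that $O(q)$ contains the open $2^{-j}$-ball about $q$ and $q\notin O(p)$ for all $p\in\bigcup_{i<j}E_i$. Put $Q_n=\bigcup_jE_j$. The sets $O(q)$, $q\in Q_n$, cover $Z_n$ by maximality. For $q\in E_j$ the set $O(q)$ misses all $E_i$ with $i>j$, so $Q_n$ is closed and discrete.

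The set $Q=\bigcup_nQ_n\subset A$ is closed and discrete in $\sigma X$. By Lemma~\ref{l:aleph}(3) it is closed in $X$. Choose a neighborhood $W$ of $e$ in $X$ with $WW\cap Q=\emptyset$, a number $n$ with $B_n\subset W$, and a point $a\in A\cap V_n\cap W$. There is $q\in Q_n$ with $a^{-1}q\in B_n$. Then $q=a(a^{-1}q)\in WW$, a contradiction.

{\em Case 2: $X$ has no countable $sb$-network at $e$.} For $x\in X$ apply Theorem~\ref{t:dich} to the network $\{x^{-1}N:N\in\N_x\}$. It shows that each sequence converging to $x$ lies eventually in a $\cs$-bounded set $N\in\N_x$. By Lemma~\ref{l:aleph}(1), applied to singletons, the closed set $N$ is sequentially compact. By Corollary~\ref{c:compact} it is compact.

Let $T_n$ be the union of the compact members of $\PP_n$. These sets are closed and increasing, and we have just seen that each convergent sequence lies eventually in one of them. Hence each compact set $K$ lies in some $T_n$: otherwise a sequence of points $x_n\in K\setminus T_n$ would have no convergent subsequence.

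Let $f:X\to\IR$ be sequentially continuous. Its restriction to $T_n$ is continuous, since $T_n$ has a locally finite cover by closed metrizable sets. By normality this restriction extends to a continuous function $f_n:X\to\IR$. The function $g_n=2^n(f_{n+1}-f_n)$ vanishes on $T_n$, so $\{g_n:n\in\w\}$ is equicontinuous by $(*)$. Therefore $f=f_0+\sum_n2^{-n}g_n$ is continuous.

The assertion on $\aleph_0$-spaces follows, as they are normal and separable.
\end{proof}

\section{Punctiform rectifiable spaces}\label{s:class}

We follow the back-and-forth scheme used for groups in \cite{Ban01}. Put $L_\alpha=[1,\w^\alpha]$ for $\alpha<\w_1$, and let $L_{\w_1}$ be the Cantor set. Each $L_\alpha$ has a point all of whose neighborhoods contain a copy of $L_\alpha$. Each non-empty zero-dimensional compact metrizable space $B$ contains a copy of some $L_\alpha$ in which it locally embeds. For uncountable $B$ take $\alpha=\w_1$; for countable $B$ use the Mazurkiewicz--Sierpi\'nski theorem.

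\begin{lemma}\label{l:ext}
Let $H$ be a non-metrizable topological lop which is an $sk_\w$-space and contains a copy of $L_\alpha$, and let $U\subset H$ be open. Let $A$ be a non-empty closed subset of a zero-dimensional compact metric space $B$ such that $B\setminus A$ locally embeds in $L_\alpha$. Then every embedding $f:A\to U$ extends to an embedding $B\to U$.
\end{lemma}

\begin{proof}
The compact metrizable set $K=f(A)^{-1}f(A)$ is not a sequential barrier at $e$. Otherwise a countable base of $K$ at $e$ would be an $sb$-network in $H$, and $H=\sigma H$ would be metrizable by Proposition~\ref{p:sb}. So there are points $z_j\notin K$ converging to $e$.

By homogeneity there are copies $C'_m\subset H$ of $L_\alpha$ tending to $e$, in the sense that each neighborhood of $e$ contains almost all of them. Choose $m_j\ge j$ so that $C_j=z_jC'_{m_j}$ misses $K$. The copies $C_j$ also tend to $e$, and $f(a)C_j\cap f(A)=\emptyset$ for all $a\in A$.

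Partition $B\setminus A$ into a finite or infinite sequence of non-empty compact open sets $B_i$, each embeddable in $L_\alpha$, with diameters tending to zero if the sequence is infinite. Let $a_i$ be a point of $A$ nearest to $B_i$. Recursively choose $j_i\ge i$ with
$$f(a_i)C_{j_i}\subset U\setminus\bigcup_{l<i}f(a_l)C_{j_l}.$$
This is possible because the right side is a neighborhood of $f(a_i)$. Extend $f$ by embedding each $B_i$ in $f(a_i)C_{j_i}$.

The extension is injective, and it is continuous at the points of $B\setminus A$. If points $b_k\in B_{i_k}$ converge to $a\in A$, then $i_k\to\infty$ and $a_{i_k}\to a$. So the images of the points $b_k$ converge to $f(a)e=f(a)$. Hence the extension is continuous, and it is an embedding by compactness.
\end{proof}

\begin{lemma}\label{l:rank}
Let $H$ be a non-metrizable rectifiable $sk_\w$-space. If $H$ is uncountable, then it contains $L_{\w_1}$ and $r(H)=\w_1$. If $H$ is countable, then $r(H)<\w_1$, the space $L_\alpha$ embeds in $H$ exactly when $\alpha<r(H)$, and $\alpha<r(H)$ implies $\alpha\cdot n<r(H)$ for all $n\in\w$.
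\end{lemma}

\begin{proof}
An uncountable $H$ has an uncountable compact metrizable subset, and so contains a Cantor set. Let $H$ be countable. Then every compact subset of $H$ lies in one of countably many countable compacta, so $r(H)<\w_1$. Being sequential and non-discrete, $H$ contains $L_1$.

Suppose that $L_\alpha$ embeds in $H$, where $\alpha\ge1$. The closed subset $\{\w^\alpha\cdot\xi:1\le\xi\le\w^\alpha\}$ of $L_{\alpha+\alpha}$ is homeomorphic to $L_\alpha$, and its complement locally embeds in $L_\alpha$. By Lemma~\ref{l:ext}, $L_{\alpha+\alpha}$ embeds in $H$. The remaining assertions follow.
\end{proof}

\begin{proposition}\label{p:bf}
Let $H$ and $H'$ be non-metrizable punctiform rectifiable $sk_\w$-spaces with $r(H)=r(H')$. Then any non-empty open sets $U\subset H$ and $U'\subset H'$ are homeomorphic.
\end{proposition}

\begin{proof}
Compact subsets of $H$ and $H'$ are zero-dimensional. By Lemma~\ref{l:rank}, $H$ and $H'$ contain the same spaces $L_\alpha$. So by Lemma~\ref{l:ext}, for non-empty compact sets $A\subset B\subset U$, each embedding $A\to U'$ extends to an embedding $B\to U'$. The same holds with $U$ and $U'$ interchanged.

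Let $(K_n)$ and $(K'_n)$ be compact covers determining the topologies of $U$ and $U'$. Start with a map between singletons, and extend it and its inverse alternately. We get an increasing sequence of homeomorphisms between compact sets, the $n$-th of which has $K_n$ in its domain and $K'_n$ in its range. Their union is a bijection $U\to U'$. It is continuous on each $K_n$, and its inverse is continuous on each $K'_n$, so it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:class}]
By Theorem~\ref{main}, $X\cong H\times D$ for a non-metrizable punctiform rectifiable $sk_\w$-space $H$. We can take $|D|=1$ if $X$ is separable, and $|D|=d(X)$ otherwise. Clearly $r(H)=r(X)$. The same applies to $Y$, so (1) and (2) follow from Proposition~\ref{p:bf}.

For (3) it suffices to find a non-metrizable punctiform abelian $sk_\w$-group $G$ with $r(G)=r(H)$, since $D$ carries an abelian group structure. If $H$ is uncountable, let $G$ be the direct limit of the compact groups $(\IZ_2^\w)^n$. It is a punctiform $sk_\w$-group containing a Cantor set. It is not locally compact, hence not metrizable.

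If $H$ is countable, let $G$ be the free abelian topological group of $H$. By \cite{MMO}, $G$ is a $k_\w$-space, and each of its compact subsets consists of words of length at most $n$ over a compact set $K\subset H$, for some $n\ge1$ and some $K$. The group $G$ is countable and non-discrete. So it is a punctiform $sk_\w$-space which is not locally compact, hence not metrizable. As $H\subset G$, we have $r(H)\le r(G)$.

Each compact set $C\subset G$ lies in a continuous image of $F^n$, where $F=K\oplus K\oplus\{0\}$. By Lemma~\ref{l:rank}, there is $\alpha$ with $1\le\alpha<r(H)$ such that the derived set $F^{(\alpha+1)}$ is empty. The Cantor--Bendixson rank of a point of $F^n$ is the natural sum of the ranks of its coordinates, so it is smaller than $\beta=\alpha\cdot(n+1)$. A continuous surjection $g:S\to T$ of compact Hausdorff spaces satisfies $T^{(\beta)}\subset g(S^{(\beta)})$. Hence $C^{(\beta)}=\emptyset$. Since $\beta<r(H)$ by Lemma~\ref{l:rank}, we conclude that $r(G)\le r(H)$.
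\end{proof}

\end{document}
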